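# Sharp metastability threshold for unbalanced bootstrap percolation of majority and convex type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Critical bootstrap percolation models on $\mathbb Z^2$ are either balanced or unbalanced. In the unbalanced case, a sharp metastability threshold was known only for a few specific rules. We prove it, with a formula for the constant, for two general classes of unbalanced models with finitely many stable directions. The first consists of all such models dominated by a weighted majority rule, with no symmetry required of the rules. The second consists of all such threshold models with a large convex symmetric neighborhood.

## 1. Introduction

### 1.1. Statement of the theorem

Bootstrap percolation was introduced in [6] and has become a standard model of nucleation and metastability. In its simplest version, a site of $\mathbb Z^2$ becomes occupied once two of its nearest neighbors are. Aizenman and Lebowitz [1] found the scale of the time needed to occupy the origin, and Holroyd [12] proved that the threshold is sharp.

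A general model [5] is given by a finite family $\mathcal U$ of finite subsets of $\mathbb Z^2\setminus\{0\}$, called *rules*. The initial set $K$ contains each site independently with probability $p$. Occupied sites stay occupied, and a site $z$ becomes occupied one step after $z+U$ is fully occupied for some $U\in\mathcal U$. We write $\langle A\rangle$ for the final configuration obtained from a set $A$. Let $T$ be the time at which the origin becomes occupied, starting from $K$.

For a direction $u$, let $\mathbb H_u=\{z\in\mathbb Z^2:z\cdot u<0\}$. The direction is *stable* if $\langle\mathbb H_u\rangle=\mathbb H_u$. Its *difficulty* $\alpha(u)$ is the least size of a set $Z$ for which $\langle\mathbb H_u\cup Z\rangle\setminus\mathbb H_u$ is infinite. We only consider families with finitely many stable directions. Such a family is *critical* if every open half-circle contains a stable direction. We then set
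$$\alpha=\min_{\mathcal C}\max_{u\in\mathcal C}\alpha(u),$$
where $\mathcal C$ runs over the open half-circles. The family is *unbalanced* if two opposite directions have difficulty greater than $\alpha$.

Bollobás, Duminil-Copin, Morris and Smith [4] showed that $\log T$ has order $p^{-\alpha}$ for balanced families and $p^{-\alpha}(\log\frac1p)^2$ for unbalanced ones. They left open the existence of a sharp threshold, which is Conjecture 6.1 of Duminil-Copin and Hartarsky [9]. The latter paper, which supersedes a draft by Duminil-Copin and Holroyd, proves it for a class of symmetric balanced families. That class contains the balanced convex threshold models of Gravner and Griffeath [10]. For unbalanced families, sharp thresholds were known for the anisotropic model of Duminil-Copin and van Enter and its $(1,k)$ variants [7, 8], and for the Duarte model and its modified version [3].

We treat the following two classes.

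* $\mathcal U$ is of **majority type** if there is an even function $J:\mathbb Z^2\setminus\{0\}\to[0,\infty)$, whose support is finite and generates $\mathbb Z^2$, such that $\sum_{\xi\in U}J(\xi)\ge\frac12\sum_\xi J(\xi)$ for every rule $U$. This includes the majority rule on every Cayley graph of $\mathbb Z^2$, and all its subfamilies.
* $\mathcal U$ is of **convex type** if it consists of the $\theta$-element subsets of $\mathcal N\setminus\{0\}$, where $\mathcal N$ is the set of sites of a bounded convex set symmetric about $0$, and $\mathcal N$ has at least $2b_0+1$ sites on each of two lines through $0$. Here $b_0$ is an absolute constant, chosen in Section 3.1.

Choose a basis of $\mathbb Z^2$ in which the two opposite directions of difficulty greater than $\alpha$ are $\pm e_2$. The constant of the threshold is built from two functions.

The first is the cost of a row. A list $Z_1,\dots,Z_n$ of finite sets *lifts $k$ rows* if there are $G,\Pi\ge1$ and $u\in\{\pm e_2\}$ with the following property. Whenever $t_i\in\Pi\mathbb Z$ and $t_{i+1}-t_i\ge G$, the set $\langle\mathbb H_u\cup\bigcup_i(Z_i+t_ie_1)\rangle$ contains the first $k$ rows outside $\mathbb H_u$. Set
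$$\varphi(x)=\inf\Big\{\frac1k\sum_i(|Z_i|-x)_+\ :\ k\ge1,\ (Z_i)\text{ lifts }k\text{ rows}\Big\}.$$

The second is the height needed to travel horizontally. Call the left or the right open half-circle *easy* if all its directions have difficulty at most $\alpha$. At least one of them is easy. A side of height $\ell$ whose normal $u$ has difficulty $\alpha$ fails to advance with probability about $\exp(-\kappa_up^\alpha\ell)$, where $\kappa_u>0$ is given by a finite formula in Lemma 2.1. For an easy $\mathcal C$, let $\mathcal C_\alpha$ be its set of directions of difficulty $\alpha$, and put
$$\tau_{\mathcal C}(\mu)=\min(\mu,\alpha)\sum_{u\in\mathcal C_\alpha}\frac1{\kappa_u}+(\mu-\alpha)_+\max_{u\in\mathcal C_\alpha}\frac1{\kappa_u},\qquad \tau=\min_{\mathcal C\text{ easy}}\tau_{\mathcal C}.$$

**Theorem 1.1.** *Let $\mathcal U$ be an unbalanced critical family with finitely many stable directions, of majority type or of convex type. Then, as $p\to0$,*
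$$\frac{p^\alpha\log T}{(\log\frac1p)^2}\ \xrightarrow{(P)}\ \lambda:=\frac12\int_0^\infty\varphi(\alpha+\mu)\,d\tau(\mu).$$

By [4], $0<\lambda<\infty$. Together with [9], the theorem shows that a critical threshold model with a convex symmetric neighborhood has a sharp threshold whenever the neighborhood is large or the threshold is the majority. We do not prove the conjecture for every unbalanced family; see Remark 3.10.

For the model of [7], we have $\alpha=1$, $\tau(\mu)=\mu/3$ and $\varphi(x)=(2-x)_+$ for $x\ge1$, which gives back $\lambda=1/12$.

For a new example, take the majority rule on $[-a,a]\times[-1,1]$ with $a\ge2$, so that $\theta=3a+1$ and $\alpha=1$. Two consecutive rows receive no new site unless they contain $a$ nearby occupied sites, and $a$ consecutive sites can lift two rows. Hence $\varphi(x)=(a-x)_+/2$. The sides of difficulty $1$ are parallel to $(j,1)$ with $|j|\le a$. One site on any of the next $a+|j|+1$ lines advances such a side, so $\kappa=a+|j|+1$. Therefore
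$$\lambda=\frac{(a-1)^2}{8(a+1)}+\frac{2a-3}4\sum_{j=1}^a\frac1{a+j+1},$$
which equals $37/240$ for $a=2$.

### 1.2. Outline of the proof

The main idea comes from [7]. The optimal droplet has a width exponential in its height, and its cost is the integral of the cost of a row along this curve. We also borrow from [7] the device of testing vertical growth on strips of large fixed height whose complement is full.

For the upper bound, we show that a droplet of height $\tau(\mu)p^{-\alpha}\log\frac1p$ reaches width almost $p^{-\alpha-\mu}$ at negligible cost. When its front has several sides, they must share the height. For $\mu>\alpha$, a blocked side can borrow height from its neighbors. This is why the slope of $\tau$ can change at $\alpha$, an effect absent from the models solved before.

For the lower bound, we do not use the hierarchies of [12]. We prove, separately for each $\mu$, that growth to a large size forces about $\tau(\mu)p^{-\alpha}\log\frac1p$ rows to lie in strips crossed within width about $p^{-\alpha-\mu}$. Distinct strips are independent, so these statements combine directly into the integral.

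The difficulty is that a strip might be crossed by a cheap porous structure that fills none of its rows. We cut the strip at the last place to be reached, which leaves two one-sided problems. A regularity property then shows that each side can be filled at little extra cost. This property, and a similar one for the other sides of the droplet, are the only places where the type of $\mathcal U$ is used.

### 1.3. Notations

Set $L=\log\frac1p$ and $H=p^{-\alpha}L$. The theorem says that $\log T\sim\lambda HL$. The letters $c,C$ denote positive constants independent of $p$, and $p$ is always small.

Distances are in the sup norm. The integer $\varrho$ bounds the norm of the elements of the rules and of the support of $J$. A set $A$ *spans* $B$ if $B\subset\langle A\rangle$, and is *closed* if $\langle A\rangle=A$. Intersections of closed sets are closed. A set is *connected* if any two of its sites are joined within it by steps of length at most $2\varrho$. Each component of $\langle A\rangle$ is spanned by the sites of $A$ that it contains.

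For a rational direction $u$, fix a basis $(v,v')$ of $\mathbb Z^2$ with $v\cdot u=0<v'\cdot u$. The site $iv+jv'$ lies in *column* $i$ and *line* $j$. We write $\mathbb H_u(j)$ for the union of the lines below line $j$. A *run* is a set of consecutive sites of a line. The *$G$-clusters* of a finite set are the pieces obtained by cutting it at every gap of at least $G$ empty columns.

### 1.4. Probabilistic tools

We use the FKG and BK inequalities [11], and the inequalities of Chernoff and Janson [13]. Janson's inequality concerns a finite collection of sets of sites. It says that $K$ contains none of them with probability at most $e^{-E+\Delta}$. Here $E$ is the expected number of them contained in $K$, and $\Delta$ is the expected number of intersecting pairs contained in $K$.

We also use the following observation. Suppose that, with probability at least $1/2$, one can bring $K$ into an increasing event $\mathcal E$ by adding at most $n\ge1$ sites of a fixed box of side $p^{-O(1)}$. Then
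$$\mathbb P_p(\mathcal E)\ge p^{O(n)}.\tag{1.1}$$
Indeed, there are $p^{-O(n)}$ choices for the added set $F$, and $\mathbb P_p(\mathcal E)\ge p^{|F|}\,\mathbb P_p(K\cup F\in\mathcal E)$.

### 1.5. Deterministic tools

Let $\mathcal Q$ be a finite set of rational directions. We require it to contain the stable directions, all directions orthogonal to an element of a rule, and an unstable direction in each of the left and right half-circles. A *droplet* is a convex polygon whose outer normals are exactly $\mathcal Q$ and whose sides are all longer than a large constant. We identify it with its set of sites.

A *push* moves one side outward by at most the spacing between lattice lines, provided the result is a droplet. It shortens this side and lengthens its two neighbors by bounded amounts. Suppose that two nested droplets have very long sides, and that their corresponding sides lie on lines at distance at most $t$. Following the linear interpolation between them, we can join them by $O(t+1)$ pushes.

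The first lemma is the quasi-stability argument of [5].

**Lemma 1.2.** *There is $n_0$ such that a droplet, together with a run of $n_0$ of the sites added by a push, spans the pushed droplet. Likewise, for $u\in\mathcal Q$, the set $\mathbb H_u$ and a run of $n_0$ sites of line $0$ span line $0$.*

*Proof.* Let $u'$ be a neighbor of $u$ in $\mathcal Q$. A direction strictly between them is unstable, so its half-plane contains a rule $U$. By the choice of $\mathcal Q$, every $\xi\in U$ satisfies $\xi\cdot u\le0$ and $\xi\cdot u'\le0$. This rule extends the run by one site per step, up to the corner with $u'$. The same argument applies at the other end. ∎

In particular, $\varphi$ is nonincreasing, is at most $n_0$ on $[0,\infty)$, and vanishes on $[n_0,\infty)$.

**Lemma 1.3.** *We have $\operatorname{diam}\langle Z\rangle\le C\operatorname{diam}Z$ for every finite $Z$. For every $n$ there is $C_n$ such that the following holds when $|Z|\le n$ and $u$ is stable.*

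*(a) The set $\langle Z\rangle$ lies within distance $C_n$ of $Z$. So does $\langle\mathbb H_u\cup Z\rangle\setminus\mathbb H_u$, if it is finite.*

*(b) We have $\langle\mathbb H_u\cup Z\rangle\subset\mathbb H_u(C_n)\cup\langle Z\rangle$.*

*The inclusion in (b) also holds for a union of such sets at mutual distance greater than $2C_n+2\varrho$, if each of them adds only finitely many sites to $\mathbb H_u$.*

*Proof.* There is a bounded polygon with stable normals, and its homothetic copies are closed. This gives the first claim.

We prove (a) by induction on $n$. If $Z$ splits into two parts at distance greater than $2C_{n-1}+2\varrho$, the parts do not interact. Otherwise $Z$ has bounded diameter. It is then either too far from $\mathbb H_u$ to interact with it, or one of finitely many cases up to translation along the lines.

For (b), enlarge $C_n$ so that the first $C_n$ lines contain a wide band free of $Z$. The half-plane below this band and the closure of the part of $Z$ above it have a closed union. For the last claim, the sets do not interact, by (a). ∎

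The next lemma is a pumping argument, as used for two-way automata [14].

**Lemma 1.4.** *Fix a stable direction $u$ and $D\ge1$. There is $\Pi$ such that the following holds for all large $G$ and all finite sets $Z$ in lines $0,\dots,D-1$.*

*(a) Whether $\mathbb H_u\cup Z$ spans lines $0,\dots,j$ is unaffected by changing the gaps between the $G$-clusters of $Z$ by multiples of $\Pi$, as long as they remain at least $G$. Far from $Z$, the closure is $\Pi$-periodic along the lines.*

*(b) On an interval of columns containing $Z$, the closure is produced by the dynamics restricted to within $G$ columns of this interval.*

*Proof.* The closure lies in $\mathbb H_u(D)$. Consider a stretch of $g$ empty columns. It acts on the rest only through a map from the occupied sites just outside its two ends to the sites eventually occupied just inside them. There are finitely many such maps, and the map for $g$ determines the map for $g+1$. Hence the sequence of maps is eventually periodic.

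It follows that changing a gap does not alter the closure outside it. By Lemma 1.2, lines $0,\dots,j$ are full as soon as each contains a half-line, which proves the first claim of (a). The periodicity follows by considering the stretch between $Z$ and a distant column.

For (b), an infinite empty stretch has finitely many possible inputs, and its response to each is attained within a finite length. ∎

We use the following version of the procedure of Aizenman and Lebowitz [1], which we call *merging up to scale $d$*. Split a finite set $S$ into singletons. As long as two parts have closures of diameter less than $d$ that are at distance at most $2\varrho$, replace them by their union.

At the end, every part has a connected closure. The part is *small* if this closure has diameter less than $d$. Otherwise it is *large*, and the diameter lies in $[d,Cd]$. The closures of the small parts are at mutual distance greater than $2\varrho$, so their union is closed. In particular, if $\langle S\rangle$ has a component of diameter at least $d$, there is a large part.

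The last lemma is the covering argument of [4].

**Lemma 1.5.** *If $\langle S\rangle$ is connected with diameter $d$, then $S$ contains at least $cd-1$ disjoint sets of $\alpha$ sites and diameter at most $C$. In particular, $d\le C|S|$.*

*Proof.* There is a bounded polygon $\Delta$ whose normals all have difficulty at least $\alpha$. Split $S$ into groups by linking sites at distance at most $2C_\alpha+2\varrho$. Cover by a translate of $\Delta$ each site whose group has at least $\alpha$ sites. Whenever two polygons are within a large constant distance, replace them by one homothetic copy of $\Delta$ containing both. Its ratio can be taken to be the sum of their ratios plus a constant. The final polygons therefore have diameter at most $C$ times the number of covered sites.

Each remaining group is close to at most one polygon. By Lemma 1.3(a), applied to every side of that polygon, it only adds sites within distance $C_\alpha$ of itself. Thus distinct remaining groups do not interact. It follows that $\langle S\rangle$ lies within bounded distance of a single polygon or a single remaining group. ∎

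## 2. Upper bound of Theorem 1.1

This section does not use the type of $\mathcal U$. Let $D$ and then $G$ be large constants depending only on $\mathcal U$. They are fixed in Section 3.3.

Let $u\in\mathcal Q\setminus\{\pm e_2\}$, and let $v_2$ be the height of the vector $v$ along its lines. A *window of height $\ell$* consists of $\lfloor\ell/v_2\rfloor$ consecutive columns of lines $0,\dots,D-1$. A window $W$ is *helpful* if $\mathbb H_u\cup(K\cap W)$ spans line $0$. It is *blocking* if it is not helpful and every $G$-cluster of $K\cap W$ has at most $\alpha$ sites.

**Lemma 2.1.** *If $\alpha(u)=\alpha$, there is $\kappa_u>0$ such that, uniformly for $\ell=O(H)$,*
$$e^{-\kappa_up^\alpha\ell-o(L)}\le\mathbb P_p(W\text{ blocking})\le\mathbb P_p(W\text{ not helpful})\le e^{-\kappa_up^\alpha\ell+o(L)}.$$
*If $\alpha(u)<\alpha$, then $\mathbb P_p(W\text{ not helpful})\le C\exp(-cp^{\alpha-1}\ell)$.*

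*Proof.* If $u$ is unstable, every window is helpful. Assume that $u$ is stable.

A *letter* is a single $G$-cluster of at most $\alpha$ sites in lines $0,\dots,D-1$, up to translation by multiples of $\Pi$ columns. It is *small* if it has fewer than $\alpha$ sites. We realize a word by placing its letters in order with gaps at least $G$. By Lemma 1.4, whether the result spans line $0$ with $\mathbb H_u$ depends only on the word. An alphabet is *inert* if none of its words does.

The alphabet of all letters of size $\alpha(u)$ is not inert. Indeed, some set of this size produces infinitely many sites on some line. After translating it, we may assume that this is line $0$. The sites produced are eventually periodic, so $\Pi$ suitable translates fill a half-line, and hence the line. A fixed word in these letters is missing from $K\cap W$ with probability at most $C\exp(-cp^{\alpha(u)}\ell)$. This proves the last claim.

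Now let $\alpha(u)=\alpha$. The small letters form an inert alphabet, by Lemma 1.3(a). Define
$$\kappa_u=\frac1{\Pi v_2}\min_\Sigma\#\{\text{letters not in }\Sigma\}>0,$$
where $\Sigma$ runs over the inert alphabets containing all small letters.

For the lower bound, take an optimal $\Sigma$. The window is blocking if it contains no copy of a letter outside $\Sigma$ and no cluster of more than $\alpha$ sites. By FKG, this has probability at least $(1-p^\alpha)^{\kappa_u\ell+O(1)}(1-O(p^{\alpha+1}\ell))$.

For the upper bound, cut $W$ into $n$ equal pieces separated by $G$ columns. Let $\Sigma_j$ be the set of letters that have a copy contained in $K$ inside piece $j$. Fix a spanning word for each alphabet that is not inert. If $W$ is not helpful, each such alphabet equals $\Sigma_j$ for fewer values of $j$ than the length of its word. Hence all but $C$ of the $\Sigma_j$ are inert, with $C$ independent of $n$.

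An inert $\Sigma_j$ misses either a small letter or at least $\kappa_u\Pi v_2$ letters of size $\alpha$. Both cases have probability at most $C\exp(-\kappa_up^\alpha\ell/n)$. In the second we use Janson's inequality, with $\Delta=O(p^{\alpha+1}\ell)=o(1)$. The pieces are independent, so
$$\mathbb P_p(W\text{ not helpful})\le C^n\exp\big(-(1-C/n)\kappa_up^\alpha\ell\big).$$
As $n$ is arbitrary, the lemma follows. ∎

The window of a side of a droplet lies just outside that side and stops at a large constant distance from its ends. If it is helpful, Lemmas 1.4(b) and 1.2 allow us to push the side. The events in the next two lemmas use only sites within bounded distance of the droplets involved.

**Lemma 2.2.** *Let $x>\alpha$ and $\delta>0$. Let $Q$ be a droplet whose horizontal sides have length at least $p^{-x}$, and let $h=O(H)$. For a suitable choice of the top or the bottom side, $Q\cup K$ spans the droplet obtained by moving this side outward by $h$ with probability at least*
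$$\exp\big(-(\varphi(x)+\delta)hL-o(HL)\big).$$

*Proof.* Take a list $Z_1,\dots,Z_n$ that lifts $k$ rows, with $\sum_i(|Z_i|-x)_+\le(\varphi(x)+\delta)k$. Divide the middle half of the corresponding side into $2n$ equal intervals. With probability at least $cp^{(|Z_i|-x)_+}$, the set $K$ contains an admissible translate of $Z_i$ along interval $2i$. If this happens for every $i$, Lemmas 1.4(b) and 1.2 advance the side by $k$ rows. Repeat this $\lceil h/k\rceil$ times and apply FKG. The side shrinks by only $O(H)=o(p^{-x})$ in the process. ∎

**Lemma 2.3.** *Let $\mathcal C$ be easy, let $\mu\ge2\delta>0$, and let $C_0$ be a large constant. Let $Q$ be a droplet of height $(\tau_{\mathcal C}(\mu)+\delta)H+C_0$ whose nonhorizontal sides have height of order $H$. Then there is a droplet with the same two properties, and with horizontal sides of length at least $w=p^{-\alpha-\mu+\delta}$, that $Q\cup K$ spans with probability $e^{-o(HL)}$.*

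*Proof.* Call the sides with normals in $\mathcal C$ the *front*, and write $y_u$ for their heights. Set $m_u=\min(\mu,\alpha)H/\kappa_u$ for $u\in\mathcal C_\alpha$. For the other sides of the front, take equal numbers $m_u$ with sum $\delta H$. Then
$$\sum_u(y_u-m_u)=(\mu-\alpha)_+H\max_{u\in\mathcal C_\alpha}\kappa_u^{-1}+C_0.\tag{2.1}$$
We push only sides of the front, and we add a run of $n_0$ sites to $K$ whenever we push a side whose window is not helpful. By (1.1) and Markov's inequality, it suffices to reach the goal with an expected number $o(H)$ of additions.

First use $O(H)$ prescribed pushes to reach a droplet $Q_1$ with $y_u\ge m_u$ for all $u$. All sides of the front keep a height of order $H$. By Lemma 2.1, each push needs an addition with probability $o(1)$.

From now on every push is by exactly one line. Let $C'$ bound the change of any $y_u$ in one push, and call a side *long* if $y_u\ge m_u+C'$. By (2.1), a long side exists if $C_0\ge|\mathcal Q|C'$. Push a long side with a helpful window if there is one. Otherwise call the droplet *stuck*, make an addition, and push any long side. The inequalities $y_u\ge m_u$ are preserved. Since $w\gg H$, after $Cw$ pushes the droplet contains $Q_1$ with its front translated by $w$.

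It remains to count the stuck droplets among all those that could be reached in this way. Fix the set $I$ of long sides. If some side in $I$ has difficulty less than $\alpha$, the probability of being stuck is smaller than any power of $p$. Otherwise, since the windows are disjoint, it is at most $p^{\sigma-o(1)}$, where by (2.1)
$$\sigma=\frac1H\sum_{u\in I}\kappa_uy_u\ge|I|\min(\mu,\alpha)+(\mu-\alpha)_+-o(1).$$

If $\mu\le\alpha$, all heights are determined up to $O(1)$. There are then $O(w)$ droplets to consider, and $\sigma\ge\mu-o(1)$. If $\mu>\alpha$, there are $O(wH^{|I|-1})$ droplets, and $\sigma\ge\mu+(|I|-1)\alpha-o(1)$. In both cases the expected number of stuck droplets is at most $wp^{\mu-o(1)}=o(H)$. ∎

**Proposition 2.4 (Creation of a critical droplet).** *For every $\varepsilon>0$ there is $C$ such that $K\cap[0,p^{-C}]^2$ spans a droplet of diameter at least $p^{-\alpha-n_0-2}$ with probability at least $e^{-(2\lambda+\varepsilon)HL}$.*

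*Proof.* Set $\mu_i=(i+2)\delta$ and $h_i=(\tau(\mu_i)+\delta)H+C_0$. A droplet of fixed shape and height $h_0$ is obtained from a bounded one by $O(\delta H)$ pushes. It is therefore spanned with probability at least $p^{O(\delta H)}$.

At stage $i$, apply Lemma 2.3 with $\mu=\mu_i$ and a half-circle attaining $\tau(\mu_i)$. Then apply Lemma 2.2 with $x=\alpha+\mu_i-\delta$ and $h=h_{i+1}-h_i$. Stop after the first stage with $\mu_i\ge n_0+3$. By FKG, all stages succeed with probability at least
$$\exp\Big(-HL\Big[O(\delta)+\sum_i\big(\varphi(\alpha+\mu_i-\delta)+\delta\big)\big(\tau(\mu_{i+1})-\tau(\mu_i)\big)\Big]\Big).$$
Since $\varphi$ is monotone and $\tau$ is Lipschitz, the bracket tends to $2\lambda$ as $\delta\to0$. ∎

*Proof of the upper bound in Theorem 1.1.* Let $t=e^{(\lambda+\varepsilon)HL}$ and $\ell=p^{-\alpha-n_0-1}$. Apply Proposition 2.4 in disjoint boxes. With high probability, a droplet of diameter at least $\ell/p$ appears within distance $t$ of the origin by time $p^{-O(1)}$. Also with high probability, for each direction of $\mathcal Q$, every run of $\ell$ sites within distance $t^2$ of the origin contains a run of $n_0$ sites of $K$.

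Let $Q^*$ be a droplet of fixed shape, up to rounding, and of diameter $Ct$, that contains the first droplet and the origin. Keep pushing sides that are longer than $C\ell$ and have not reached their position in $Q^*$. Each push takes time $O(\ell)$, and there are $O(t)$ pushes.

Suppose that we stop before reaching $Q^*$. Take a maximal arc of sides not yet in position. Its length is $O(\ell)$. It cannot join two distinct nonadjacent sides of $Q^*$, since these are at distance of order $t$. So it contains all sides except at most two adjacent ones, and the droplet has diameter $O(\ell)$. This is a contradiction. Hence $T\le p^{-O(1)}t$. ∎

## 3. Lower bound of Theorem 1.1

### 3.1. Regularity of the growth

Row $y$ is *resistant* for a set $A$ if it is not spanned by $A$ together with all rows below $y$. By Lemma 1.2, a resistant row contains no run of $n_0$ sites of $\langle A\rangle$. We need the following two properties.

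**(R1)** Let $\alpha(u)=\alpha$. There is $D_0$ such that the following holds for every $D$ and all large $G$. If a finite set $Z$ in lines $0,\dots,D-1$ has all its $G$-clusters of size at most $\alpha$, and $\mathbb H_u\cup Z$ does not span line $0$, then $\langle\mathbb H_u\cup Z\rangle\subset\mathbb H_u(D_0)\cup\langle Z\rangle$.

**(R2)** For every $\eta>0$ there are $n\ge1/\eta$ and $R$ such that the following holds for every $A\subset\mathbb Z^2$. If $z\in\langle A\rangle$ is at distance greater than $R$ from $A$, then its row lies in an interval of $n$ rows of which at most $\eta n$ are resistant for $A$. The same holds with up and down exchanged.

**Proposition 3.1.** *Families of majority type satisfy (R1) and (R2).*

*Proof.* We use a weighted form of the classical perimeter argument (see [2]). Call a pair of sites *discordant* if exactly one of them is occupied, and give the pair $\{z,z'\}$ the weight $J(z-z')$. Applying a rule never increases the total weight of the discordant pairs.

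Let $X=\langle A\rangle$, and let $\Omega$ be finite and disjoint from $A$. Then $X$ is obtained from $X\setminus\Omega$ by applying rules. Hence, among the pairs meeting $\Omega$,
$$\text{the discordant weight in }X\ \le\ \text{the discordant weight in }X\setminus\Omega.\tag{3.1}$$

*Proof of (R1).* Take $A=\mathbb H_u\cup Z$, and let $\Omega$ consist of $g$ consecutive columns of lines $0,\dots,D-1$ that are free of $Z$. Call a discordant pair of positive weight *inverted* if its occupied site is on a line at least as high as its vacant site.

Consider a progression $z+\mathbb Z\xi$, with $J(\xi)>0$ and $\xi\cdot u>0$, that passes through these columns away from their ends. It has one discordant step in $X\setminus\Omega$. In $X$ it has one, plus twice the number of its inverted steps. All discordant pairs parallel to the lines are inverted, and $X\setminus\Omega$ has none away from the ends. So (3.1) bounds the number of inverted pairs meeting $\Omega$ by a constant that depends on $D$ but not on $g$.

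For large $G$, each gap between clusters therefore contains a stretch, as long as we wish, with no inverted pair. In this stretch, if $z$ is occupied, then so is $z+\xi$ whenever $J(\xi)>0$ and $\xi\cdot u\le0$.

These vectors $\xi$ generate the group $\mathbb Z^2$, so their sums contain a translate of any given finite set. Adding multiples of one of them that has $\xi\cdot u<0$, we see that the sums contain a run of $n_0$ sites on every line $j\le-D_1$, where $D_1$ depends only on $J$, $u$ and $n_0$. Line $0$ is not spanned, so the middle of the stretch has no occupied site outside $\mathbb H_u(D_1)$.

These middles cut $X\setminus\mathbb H_u(D_1)$ into pieces, each spanned by $\mathbb H_u(D_1)$ and a single cluster. Lemma 1.3(b) gives (R1) with $D_0=D_1+C_\alpha$.

*Proof of (R2).* Let $n$ be large, let $t=\sqrt n$, and let $R=C_*n$ for a large constant $C_*$. Apply (3.1) to the box of radius $R$ around $z$. Since the support of $J$ generates $\mathbb Z^2$, the box $B$ of radius $R/2$ around $z$ contains $O(n)$ discordant pairs of nearest neighbors.

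Let $c_y$ be the number of sites of $X\cap B$ in row $y$. Call $y$ *thin* if $c_y,\dots,c_{y+\varrho-1}$ are all less than $2t$. A resistant row with $c_y\ge t$ contains at least $t/n_0-1$ discordant pairs. If $c_y<t$ and $y$ is not thin, these $\varrho$ rows contain at least $t$ vertical discordant pairs. So all but $O(n/t)$ of the resistant rows within distance $n$ of $z$ are thin.

Suppose that there are thin rows both above and below $z$, at distances between $C't$ and $n$. Consider the sites between these two layers of $\varrho$ rows and within horizontal distance $R/4$ of $z$. The part of $X$ in this region is spanned by the set $S$ of occupied sites outside it and within distance $\varrho$ of it. The set $S$ has at most $4\varrho t$ sites in the two layers and at most $5\varrho n$ sites at the two ends.

By Lemma 1.5, the component of $z$ in $\langle S\rangle$ has diameter at most $Cn$, with $C$ independent of $C_*$. It thus misses the ends if $C_*$ is large. The same lemma then bounds its diameter by $Ct$, so it also misses the layers if $C'$ is large. This is impossible, since it must contain a site of $S$.

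On one side of $z$, therefore, the first $n$ rows include only $O(t+n/t)=O(\sqrt n)$ resistant ones. The argument is symmetric under exchanging up and down. ∎

**Proposition 3.2.** *If $b_0$ is large enough, families of convex type satisfy (R1) and (R2).*

*Proof.* Proposition 1.2 of [9] concerns threshold models with a two-dimensional convex symmetric neighborhood and an isolated stable direction $u$. It states that every set of $\alpha(u)$ sites that adds infinitely many sites to $\mathbb H_u$ fills line $0$. In the setting of (R1), each cluster therefore adds finitely many sites. Thus (R1) follows from the last claim of Lemma 1.3.

We turn to (R2). In this proof the constants in $O(\cdot)$ are absolute.

*Step 1: Geometry.* Write $|\mathcal N|=2N+1$. Let $\mathcal N$ have $2a+1$ sites on the horizontal axis, and let $2b+1$ be its largest number of sites on another line through $0$.

There are finitely many stable directions, so $\theta\le N$. By convexity, $\alpha(u)=(\theta-|\mathcal N\cap\mathbb H_u|)_+$, since a run of this length spreads along line $0$ and fewer sites add nothing. As the family is critical and unbalanced,
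$$b_0\le b<a,\qquad N-b<\theta\le N.$$

Let $P$ be the convex hull of $\mathcal N$, let $m\ge b$ be the height of its top row, and let $f(t)$ be the length of its section at height $t$. The function $f$ is even and concave on $[-m,m]$. It satisfies $f(0)<2a+2$ and $f(t)\ge2a(1-|t|/m)$.

Row $b+1$ of $\mathcal N$ has no site whose abscissa is a multiple of $b+1$. Hence $f(t)<a$ for $t\ge b+1$, and so $m/2<b+1\le a$.

Apply a real horizontal shear that makes vertical a line carrying $2b+1$ sites of $\mathcal N$. Then $P$ contains $(0,\pm b)$, and by convexity its width is $O(a)$. Let $f_-(t)$ and $f_+(t)=f_-(-t)$ be the lengths of the parts of the section to the left and to the right of the vertical axis. Both are at least $a(1-|t|/b)$.

Since $m<2a$, the number of neighbors of a site in a range of rows, on one side or on both, equals the corresponding integral up to $O(a)$. Also $\theta=N+O(a)$.

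*Step 2: A resistant row lies under a sparse layer.* Let $\delta>0$ be a small absolute constant, and suppose that row $0$ is resistant for $A$. We claim that, sufficiently far from $A$, every translate of $\mathcal N$ contains $O(a)$ sites of $\langle A\rangle$ in the rows between $0$ and $(1-\delta)m$.

Let $X'$ be the closure of $A$ together with the negative rows. Let $Y\ne\varnothing$ be the set of sites of row $0$ outside $X'$. Each $y\in Y$ has $N-a$ neighbors in negative rows. So $y+\mathcal N$ contains fewer than $a$ sites of $X'$ in nonnegative rows. In particular, every run of $X'$ in row $0$ has fewer than $a$ sites.

Call a site *covered* if it lies in $Y+\mathcal N$ and in a row between $0$ and $(1-\delta/4)m$. These rows of $P$ have length at least $\delta a/2$. Partition row $0$ into intervals of length $\delta a/4$, and keep only the extreme points of $Y$ in each. The same sites remain covered. It follows that any translate of $\mathcal N$ contains $O(a)$ covered sites of $X'$.

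A row $i\le(1-\delta)m$ with $f(i)\ge a$ is entirely covered. We show by upward induction that the other rows $i\le(1-\delta)m$ contain no site of $\langle A\rangle$ far from $A$. The required distance from $A$ increases by $\varrho$ at each step.

Let $z$ lie in such a row $i$, and let $i\le j\le(1-\delta/4)m$. By concavity, $f(j-i)\ge f(j)+f(0)-f(i)\ge f(j)+a$. So $z$ has $a+f(j)-O(1)$ consecutive neighbors in row $j$. Each of them is covered unless a corresponding interval of row $0$, of length $f(j)+O(1)$, lies in $X'$.

These intervals lie in a segment of length $a+2f(j)+O(1)$. The $a$ central sites of this segment include a point of $Y$, whose neighborhood contains all but $f(j)+O(1)$ sites of the segment. So the segment has at most $a+f(j)+O(1)$ sites of $X'$.

A run of length $g$ accounts for at most $(g-f(j))_++O(1)$ uncovered sites. If only one run contributes, we use $g<a$. If several do, we use the bound on their total length. Either way at most $a-f(j)+O(1)$ of the chosen neighbors are uncovered, so at least $2f(j)-O(1)$ are covered.

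Put $E=\int_i^mf\ge\delta^2am$. Summing over $j$ and using the monotonicity of $f$, we find that $z$ has at least $\frac32E-O(a)$ vacant neighbors in rows $i$ and above. It has $E+O(a)$ neighbors in negative rows. By induction, it has $O(a)$ occupied neighbors in rows $0,\dots,i-1$. In total it has at most $N-E/2+O(a)$ occupied neighbors, which is less than $\theta$ for large $b_0$. This proves the claim.

*Step 3: Nothing grows between two sparse layers.* Let $y$ and $y'\ge y+3m$ be resistant rows. Let $\Omega$ be a rectangle, in the sheared coordinates, that occupies the heights $[y+m/10,\ y'+9m/10]$ and is more than twice as wide as $P$. We claim that $\Omega\cap\langle A\rangle=\varnothing$ if $\Omega$ is far from $A$.

Otherwise, let $z$ be the first site of $\Omega$ to be occupied. By symmetry, assume that it lies in the left half of $\Omega$. Just before that time, its neighbors in the rows of $\Omega$ are vacant unless they are strictly to its left. If all its neighbors are in these rows, at most $N-b<\theta$ of them are occupied, a contradiction.

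Suppose that $z$ has neighbors below $\Omega$. It is then at a height $d\in[m/10,11m/10]$ above row $y$. Its occupied neighbors lie on its left outside the sparse layer, or on its right below row $y$, apart from $O(a)$ of them. Their number is at most
$$N-\Phi(d)+8\delta am+O(a),\qquad\text{where}\quad\Phi(d)=\int_{-d}^{m-d}f_--\int_d^\infty f_-.$$
If $z$ has neighbors above $\Omega$, the same bound holds with $f_+$ in place of $f_-$, and with $d$ the distance from $z$ to height $y'+m$. So it suffices to prove $\Phi(d)\ge cam$ for an absolute $c>0$. We then choose $\delta$ small and $b_0$ large.

For $d\le m$, put $e=\min(d,m-d)$. Then
$$\Phi(d)=\int_0^e\big(f(t)-f_-(m-t)\big)\,dt+\int_e^df_+,$$
and the first integrand is nonnegative. For $d>m$, we have $\Phi(d)=\int_{d-m}^df_+$.

If $d\ge9m/10$, these formulas give $\Phi(d)\ge\int_{m/10}^{2m/5}f_+\ge cam$, since $b>m/2-1$.

Otherwise $e\ge m/10$. For $t\le m/10$, the first integrand is at least $0.8a$ when $m-t\ge b+1$. It is at least $f_+(m-t)\ge a/50$ when $m-t\le b-m/50$. The remaining values of $t$ have measure at most $m/50+1$. So again $\Phi(d)\ge cam$.

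We conclude that, for $R$ large in terms of $n$, a site as in (R2) cannot have resistant rows both above and below it at distances between $2m$ and $n$. Taking $n\ge2m/\eta$ proves (R2). Central symmetry exchanges up and down. ∎

### 3.2. Crossed strips

Set $M_0=\alpha+n_0+3$ and $M=3M_0$. Let $\Lambda$ be any box of side $p^{-M_0}$. A *block* is a set of $2\varrho(M+1)$ consecutive rows.

Given a set $A$, a block $B$ and $R>0$, consider the sites of $A$ within distance $R$ of $B$. Cut them into *bunches* at the horizontal gaps longer than $2R+2\varrho$. A bunch is *heavy* if it has more than $M$ sites.

**Lemma 3.3 (Cutting).** *Let $X$ be obtained from $A$ by finitely many applications of the rules. Suppose that every site of $X\cap B$ is within distance $R$ of $A$. Then $X$ has a partition $X^-\cup F\cup X^+$ such that:*

* *$F\subset B$, and each site of $F$ is within distance $R$ of a heavy bunch;*
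* *$X^-$ contains the sites of $X$ below $B$, and $X^+$ contains those above $B$;*
* *$X^-$ and $X^+$ are at distance greater than $2\varrho$.*

*In particular, $X^\pm\subset\langle(A\cap X^\pm)\cup F\rangle$.*

*Proof.* Attach each site of $X\cap B$ to the unique bunch within distance $R$ of it. Sites attached to different bunches are at distance greater than $2\varrho$.

For a bunch that is not heavy, choose $2\varrho$ consecutive rows of $B$ that avoid it. No site attached to the bunch lies in these rows. Indeed, the first such site to be occupied would use a rule lying entirely above it or entirely below it, and $\pm e_2$ are stable.

For a heavy bunch, choose any $2\varrho$ consecutive rows of $B$, and put in $F$ the attached sites in these rows. Put every other attached site in $X^-$ or $X^+$ according to whether it lies below or above the rows chosen for its bunch. The last assertion follows by induction on time. ∎

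Partition $\mathbb Z^2$ into *strips* of $k$ rows. A finite subset $Z$ of a strip *crosses* it if, when the complement of the strip is full, every block in the strip eventually contains an occupied site at distance greater than $R$ from $Z$. The strip is *$x$-crossed* if it is crossed by a subset of $K\cap\Lambda$ of width at most $p^{-x}$.

**Proposition 3.4.** *For every $\varepsilon>0$ there is $R$ such that, for all large $k$ and each fixed $x\in[\alpha,M_0]$, a given strip is $x$-crossed with probability at most $p^{(\varphi(x)-\varepsilon)k}$.*

*Proof.* Take $n$ and $R$ from (R2) with $\eta$ small. Given $k$, take $G_k>2R+2\varrho$ large enough for Lemma 1.4 with $k$ lines and $u=\pm e_2$. Define
$$\operatorname{cost}(Z)=\sum_j(|Z_j|-x)_+,$$
where the $Z_j$ are the $G_k$-clusters of $Z$. The costs of two disjoint subsets of $Z$ add up to at most $\operatorname{cost}(Z)$. Adding one site increases the cost by at most $1+x$. We claim that
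$$Z\text{ crosses the strip}\quad\Longrightarrow\quad\operatorname{cost}(Z)\ge(\varphi(x)-\varepsilon/2)k.\tag{3.2}$$

We may assume that $\operatorname{cost}(Z)\le n_0k$. Since $M\ge2x$, the clusters of more than $M$ sites then contain at most $2n_0k$ sites in all. They contain every heavy bunch. Tile the strip by blocks, up to a bounded remainder. Call a block *admissible* if it is at distance greater than $R$ from the complement of the strip, and at most $\sqrt k$ of those sites are within distance $R$ of it. All but $O(\sqrt k)$ blocks are admissible.

Start from $Z$ and the complement of the strip, and apply the rules one site at a time. Stop just before the last admissible block $B$ receives a site at distance greater than $R$ from $Z$. Lemma 3.3 applies to the current configuration $X$ and the block $B$, and it gives $|F|=O(\sqrt k)$.

Let $A^-$ be the union of the lower half-plane, $Z\cap X^-$ and $F$. Let $k^-$ be the number of rows of the strip below $B$. Every admissible block more than $R$ below $B$ contains a site of $\langle A^-\rangle$ at distance greater than $R$ from $A^-$.

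Take the intervals of rows given by (R2) for these sites, and extend each by the height of a block at both ends. They cover all but $O(\sqrt k)$ of the $k^-$ rows. Some subfamily has the same union and covers no row more than twice. Hence at most $C\eta k+O(\sqrt k)$ of the $k^-$ rows are resistant for $A^-$, with $C$ independent of $\eta$.

Add a run of $n_0$ sites to each resistant row. By induction from the bottom, all $k^-$ rows are now spanned. By Lemma 1.4(a), the clusters of the resulting subset of the strip form a list that lifts $k^-$ rows. Therefore
$$\varphi(x)k^-\le\operatorname{cost}(Z\cap X^-)+C\eta k+O(\sqrt k).$$
The same holds above $B$. Adding the two inequalities gives (3.2), for $\eta$ small and then $k$ large.

For the probability, cover $\Lambda$ by $O(p^{-M_0})$ horizontal ranges of length $2p^{-x}$, so that every set of width $p^{-x}$ lies in one of them. In one range, the expected number of subsets of $K$ in the strip that form a single cluster of $s$ sites is at most $C^sp^{s-x}$, where $C$ depends on $k$. For any fixed $\gamma>0$, we have $\sum_{s>x}C^sp^{\gamma(s-x)}\le1/2$ when $p$ is small. A union bound over sequences of disjoint clusters of more than $x$ sites now gives the bound
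$$O(p^{-M_0})\,p^{(1-\gamma)(\varphi(x)-\varepsilon/2)k}.$$
Take $\gamma$ small and $k$ large. ∎

### 3.3. Barriers

Fix a small $\varepsilon>0$ and $0<\mu\le n_0+1$. Take $R$ and $k$ as in Proposition 3.4. Set
$$h=(1-\varepsilon)\tau(\mu)H,\qquad w=p^{-\alpha-\mu-\varepsilon},\qquad d_0=p^{-\alpha+\varepsilon/4}.$$
A *band* is a set of $\lfloor h\rfloor$ consecutive rows. Bands are closed.

Let $r$ be large compared with $\varrho$, $C_\alpha$ and the constants $D_0$ of (R1). Fix $D$ large compared with $r$, and then $G$ large enough for Lemma 1.4 and (R1). These constants depend only on $\mathcal U$. Let $d_1$ be a large constant that may depend on $\varepsilon$.

We describe right barriers; left barriers are defined symmetrically. If the right half-circle $\mathcal C$ is easy, we use the directions of $\mathcal C_\alpha$. Otherwise we use a single direction of $\mathcal C$ with difficulty greater than $\alpha$.

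Let $\Gamma$ be the intersection of a band $\mathcal B$ with one translate of $\mathbb H_u$ for each of these directions. Assume that every side of its right boundary $\partial\Gamma$ has height of order $H$. Write $V(s)$ for the $s$-neighborhood of $\partial\Gamma$. For each side, the sites of $V(2r)$ outside its half-plane lie in a window that extends a bounded distance beyond the ends of the side. We call $\Gamma$ a *right barrier* if:

(i) this window is blocking for each side of difficulty $\alpha$;

(ii) no $\alpha+1$ sites of $K\cap V(r+d_1)$ form a set of diameter at most $d_1$.

**Lemma 3.5.** *Let $Y$ be a union of connected closures $\langle S_j\rangle$ at mutual distance greater than $2\varrho$. Let $\Gamma$ be a barrier. Suppose that each $\langle S_j\rangle$ meeting $V(r)$ has diameter less than $d_1$, and that the corresponding $S_j$ lies in $K$. Then*
$$\langle\Gamma\cup(Y\cap\mathcal B)\rangle\subset\Gamma\cup V(r)\cup Y.$$

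*Proof.* Let $Z$ be the union of the $S_j$ whose closure meets $V(r)$. By (ii), each of them has at most $\alpha$ sites. Hence $Z\subset V(2r)$, by Lemma 1.5.

For each side, the closure of its half-plane together with $Z$ lies in the union of $Y$ and that half-plane moved outward by $\max(D_0,C_\alpha)$ lines. For a side of difficulty $\alpha$, this follows from (i) and (R1). For a harder side, it follows from (ii) and the last claim of Lemma 1.3. Intersecting over the sides, we get
$$X_0:=\langle\Gamma\cup Z\rangle\cap\mathcal B\subset\Gamma\cup V(r/2)\cup Y.$$

It remains to see that $X_0\cup(Y\cap\mathcal B)$ is closed. Near a site of $\mathcal B\setminus\Gamma$ lying in $V(r-\varrho)$, this set agrees with $X_0$. Near any other site of $\mathcal B\setminus\Gamma$, it agrees with $Y\cap\mathcal B$. Both sets are closed. ∎

**Lemma 3.6.** *Fix a band and a horizontal interval of length $p^{-\alpha-\mu-\varepsilon/2}$. With probability at least $1-\exp(-cp^{-\alpha-\varepsilon/2})$, there are $cp^{-\alpha-\varepsilon/2}$ right barriers with boundary over this interval, such that a set of diameter $d$ meets $V(r)$ for at most $C(d+1)$ of them. The same holds for left barriers.*

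*Proof.* Suppose first that $\mathcal C$ is easy. Set $\mu_u=\mu$ for one direction of $\mathcal C_\alpha$ minimizing $\kappa_u$, and $\mu_u=\min(\mu,\alpha)$ for the others. Then $\sum_u\mu_u/\kappa_u=\tau_{\mathcal C}(\mu)\ge\tau(\mu)$. So we can fix a convex polygonal line across the band whose side with normal $u$ has height of order $H$ and at most $(1-\varepsilon)\mu_uH/\kappa_u$.

Let $n=\lfloor p^{-(1-\varepsilon/2)\min(\mu,\alpha)}\rfloor=o(H)$. Next to each side, place $n$ disjoint parallel windows at bounded spacing, each extended by $Cn$ at both ends. Call such a window *good* if it is blocking, and no $\alpha+1$ sites of $K$ within distance $r+3d_1$ of it form a set of diameter at most $d_1$.

By Lemma 2.1 and FKG, a window is good with probability at least $p^{(1-\varepsilon)\mu_u+o(1)}$. With a large enough spacing, these events are independent for the $n$ windows of one side. So a side with $\mu_u=\min(\mu,\alpha)$ has a good window with probability tending to $1$. The distinguished side has one with probability at least $cnp^\mu$, since $np^\mu\le1$. By FKG, all sides have one with probability at least $cnp^\mu$. The half-planes behind these windows then define a barrier.

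If $\mathcal C$ is not easy, only (ii) is required. It holds with probability tending to $1$, so the same bound is valid.

This trial uses only sites within distance $Cn$ of the polygonal line. No side is horizontal, so translates of the trial by multiples of $C'ne_1$ are independent. The interval holds $cp^{-\alpha-\mu-\varepsilon/2}/n$ trials, and Chernoff's inequality concludes the proof. ∎

Let $R'=(M+1)(2R+2\varrho)$. A site of $K\cap\Lambda$ is *crowded* if at least $M$ other sites of $K$ lie within distance $R'$ of it. Every site of a heavy bunch of a subset of $K\cap\Lambda$ is crowded. Let $K^+$ be the union of $K\cap\Lambda$ and the balls of radius $R$ around the crowded sites.

**Lemma 3.7.** *There is $C_1$ such that the following holds with probability at least $1-e^{-2\lambda HL}$.*

*(a) There are at most $C_1H$ crowded sites.*

*(b) If disjoint subsets of $K^+$ have connected closures with diameters in $[d_1,Cd_0]$, then these diameters add up to at most $C_1H$.*

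*Proof.* If (a) fails, $K$ contains $cC_1H$ disjoint sets of $M+1$ sites, each of bounded diameter and meeting $\Lambda$. This has probability at most $(C|\Lambda|p^{M+1})^{cC_1H}\le p^{cC_1H}$.

By Lemma 1.5, a set as in (b) whose closure has diameter $d$ contains $2cd$ disjoint sets of $\alpha$ sites and bounded diameter. On the event (a), the sets for which at least half of these meet the added balls have total diameter $O(H)$.

Each other set provides $cd$ disjoint such subsets of $K\cap\Lambda$ in a common box of side $d$. For a given $d$, the probability that this happens somewhere is at most
$$C|\Lambda|\binom{Cd^2}{cd}p^{\alpha cd}\le C|\Lambda|\,(Cdp^\alpha)^{cd}\le p^{c'd},$$
since $d_1\le d\le Cd_0$ and $d_1$ is large. These events occur disjointly. Apply the BK inequality and sum over the sequences of diameters. The probability that their total exceeds $C'H$ is at most $2p^{c'C'H/2}$. ∎

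**Proposition 3.8.** *Outside an event of probability at most $2e^{-2\lambda HL}$, the following holds. If some $S\subset K\cap\Lambda$ has a connected closure with diameter in $[w,Cw]$, then at least $h/k-2$ strips are $(\alpha+\mu+2\varepsilon)$-crossed.*

*Proof.* Assume the conclusions of Lemma 3.7, and those of Lemma 3.6 for all bands and intervals within distance $p^{-M_0}$ of $\Lambda$. Let $X=\langle S\rangle$, and suppose that fewer than $h/k-2$ strips are crossed by their intersection with $S$.

Every other strip contains a block in which all sites of $X$ are within distance $R$ of $S$. Apply Lemma 3.3 to one such block in each of these strips. Let $S^+\subset K^+$ be the union of $S$ and all the resulting sets $F$.

If $X$ has sites on both sides of one of these blocks, then $F\ne\varnothing$ by connectedness. There is then a crowded site near the block. By Lemma 3.7(a), $X$ has height $O(H)$, so its width is at least $w$.

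Two consecutive chosen blocks lie in a common band $\mathcal B$, and the part of $X$ between the two cuts is spanned by $S^+\cap\mathcal B$. Thus
$$X\subset\bigcup_{\mathcal B}\langle S^+\cap\mathcal B\rangle.\tag{3.3}$$

Merge $S^+$ up to scale $d_0$, and let $Y$ be the union of the closures of the small parts. By Lemma 3.7(b), there are $O(H/d_0)=O(p^{-\varepsilon/4}L)$ large parts. The horizontal range of $X$ therefore contains an interval $I$ of length $3p^{-\alpha-\mu-\varepsilon/2}$ over which no large part has a site.

Fix a band $\mathcal B$. Consider the small parts that contain a site outside $K$ or whose closure has diameter at least $d_1$. By Lemma 3.7, their closures meet $V(r)$ for only $O(H)$ of the barriers given by Lemma 3.6. So we can choose a right barrier $\Gamma$ with boundary over the left third of $I$, and a left barrier $\Gamma'$ with boundary over the right third, to both of which Lemma 3.5 applies.

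The sets $\langle\Gamma\cup(Y\cap\mathcal B)\rangle$ and $\langle\Gamma'\cup(Y\cap\mathcal B)\rangle$ differ from $Y\cap\mathcal B$ only in two distant regions. Their union is therefore closed. It contains $S^+\cap\mathcal B$, since the large parts avoid $I$.

By (3.3), we get $X\subset Y$ over the middle third of $I$, up to a margin $r$. But $X$ is connected and passes over this third, while the components of $Y$ have diameter less than $d_0$. This is a contradiction. ∎

### 3.4. Proof of the lower bound

**Proposition 3.9.** *For every $\varepsilon'>0$, the probability that $\langle K\cap\Lambda\rangle$ has a component of diameter at least $p^{1-M_0}$ is at most $e^{-(2\lambda-\varepsilon')HL}$.*

*Proof.* For $0\le i\le\lceil n_0/\varepsilon\rceil$, set $\mu_i=i\varepsilon$ and $x_i=\alpha+\mu_i+2\varepsilon$. Set $\nu_0=0$, and for $i\ge1$,
$$\nu_i=\lfloor(1-\varepsilon)\tau(\mu_i)H/k\rfloor-2.$$
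Suppose that such a component exists. For each $i\ge1$, merging up to scale $p^{-\alpha-\mu_i-\varepsilon}$ produces a large part. By Proposition 3.8, outside an event of probability $Ce^{-2\lambda HL}$, at least $\nu_i$ strips are $x_i$-crossed for every $i$.

We can thus choose, successively for $i=1,2,\dots$, a set of $\nu_i-\nu_{i-1}$ strips that are $x_i$-crossed and were not chosen before. All these strips meet $\Lambda$. So there are at most $e^{CHL/k}$ possible choices, with $C$ independent of $k$.

Distinct strips are independent. By Proposition 3.4, the probability that such strips exist is at most
$$\exp\Big(-HL\Big[(1-\varepsilon)\sum_{i\ge1}\big(\varphi(x_i)-\varepsilon\big)\big(\tau(\mu_i)-\tau(\mu_{i-1})\big)-\frac Ck-o(1)\Big]\Big).$$
The sum tends to $2\lambda$ as $\varepsilon\to0$. Take $\varepsilon$ small and then $k$ large. ∎

*Proof of the lower bound in Theorem 1.1.* Let $t=e^{(\lambda-\varepsilon')HL}$. If $T\le t$, then the origin belongs to $\langle K\cap[-\varrho t,\varrho t]^2\rangle$. Consider its component, and let $d$ be a large constant.

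If the component has diameter less than $d$, then $K$ has a site within distance $d$ of the origin. This has probability $O(p)$.

If its diameter is between $d$ and $p^{1-M_0}$, we merge up to scale $d$ and apply Lemma 1.5. This gives $cd$ sites of $K$ in a box of side $Cd$ within distance $p^{-M_0}$ of the origin. The probability is $O(p^{cd-2M_0})$, which tends to $0$ if $d$ is large.

Otherwise, merging up to scale $p^{1-M_0}$ shows that the event of Proposition 3.9 occurs for one of $O(t^2)$ boxes $\Lambda$. This has probability $O(t^2e^{-(2\lambda-\varepsilon')HL})=O(e^{-\varepsilon'HL})$.

Hence $\mathbb P_p(T\le t)\to0$. ∎

**Remark 3.10.** The upper bound holds for every unbalanced critical family with finitely many stable directions, and the lower bound holds for every such family satisfying (R1) and (R2). For convex symmetric neighborhoods with $b<b_0$ and a threshold strictly below the majority, (R1) holds but we have not proved (R2). Families with infinitely many stable directions, such as the Duarte model, are not covered.

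## References

1. M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. *J. Phys. A* 21 (1988).
2. J. Balogh and G. Pete. Random disease on the square grid. *Random Structures Algorithms* 13 (1998).
3. B. Bollobás, H. Duminil-Copin, R. Morris and P. Smith. The sharp threshold for the Duarte model. *Ann. Probab.* 45 (2017).
4. B. Bollobás, H. Duminil-Copin, R. Morris and P. Smith. Universality for two-dimensional critical cellular automata. *Proc. Lond. Math. Soc.* 126 (2023).
5. B. Bollobás, P. Smith and A. Uzzell. Monotone cellular automata in a random environment. *Combin. Probab. Comput.* 24 (2015).
6. J. Chalupa, P. L. Leath and G. R. Reich. Bootstrap percolation on a Bethe lattice. *J. Phys. C* 12 (1979).
7. H. Duminil-Copin and A. C. D. van Enter. Sharp metastability threshold for an anisotropic bootstrap percolation model. *Ann. Probab.* 41 (2013). Erratum, *Ann. Probab.* 44 (2016).
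8. H. Duminil-Copin, A. C. D. van Enter and T. Hulshof. Higher order corrections for anisotropic bootstrap percolation. *Probab. Theory Related Fields* 172 (2018).
9. H. Duminil-Copin and I. Hartarsky. Sharp metastability transition for two-dimensional bootstrap percolation with symmetric isotropic threshold rules. *Probab. Theory Related Fields* (2024); arXiv:2303.13920.
10. J. Gravner and D. Griffeath. Scaling laws for a class of critical cellular automaton growth rules. In *Random Walks (Budapest, 1998)*, Bolyai Soc. Math. Stud. 9 (1999).
11. G. Grimmett. *Percolation*, 2nd ed. Springer (1999).
12. A. E. Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. *Probab. Theory Related Fields* 125 (2003).
13. S. Janson, T. Łuczak and A. Ruciński. *Random Graphs*. Wiley (2000).
14. J. C. Shepherdson. The reduction of two-way automata to one-way automata. *IBM J. Res. Develop.* 3 (1959).
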